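\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{mathptmx}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wspan}{span}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\runs}{runs}
\DeclareMathOperator{\LCS}{LCS}

\title{{\bf A short proof of the Bukh--Guruswami--H{\aa}stad bound\\ for deletion codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh, Guruswami and H{\aa}stad constructed, for each $k\ge2$, efficiently decodable $k$-ary codes of positive rate that correct any fraction of worst-case deletions below $1-\frac{2}{k+\sqrt k}$. We give a short proof of their theorem, for all $k$ at once, including the explicit construction and decoding in near-linear time.

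\smallskip
The constant $k+\sqrt k$ comes from applying twice an inequality that holds in every word: a subsequence with few runs spans roughly at least the sum of the inverse local frequencies of its letters. The decoder parses the received word greedily into inner codewords. The estimate that bounds the distance of the code also shows that this parse is close enough to the outer codeword for list decoding.
\end{abstract}

\section{Introduction}

An adversary deletes up to $pN$ symbols from a word of length $N$ over a $k$-letter alphabet, and a receiver sees what is left, with no marks where the deletions took place. A code $C$ protects against this precisely when $\LCS(C)$, the greatest length of a subsequence shared by two of its words, is below $(1-p)N$. Let $p^*(k)$ be the supremum of those $p$ for which there are arbitrarily long such codes with rate bounded away from zero. The adversary can always leave just $N/k$ copies of one letter, so $p^*(k)\le 1-1/k$.

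Random codes give $p^*(2)\ge0.17$ \cite{KMTU} and $p^*(k)\ge1-O(1/\sqrt k)$ \cite{GW}. Bukh and Guruswami \cite{BG} reached $1-\frac2{k+1}$ by concatenation, with an inner code made of the oscillating words from \cite{BZ,BM}. Bukh, Guruswami and H{\aa}stad \cite{BGH} then mixed short runs of ``dirt'' into these words and reached $1-\frac2{k+\sqrt k}$. From the other side, Guruswami, He and Li \cite{GHL} proved that $p^*(k)<1-1/k$, and a recent preprint of Hamai \cite{Hamai} shows that the bound of \cite{BGH} is exact for $k=2$, where it equals $\sqrt2-1$.

Efficient codes for a constant fraction of deletions go back to Schulman and Zuckerman \cite{SZ}. For large fractions over small alphabets, the decoders of \cite{GW,BGH,GL,GHS} try the inner code on many overlapping windows of the received word, and then list decode the outer code.

The argument in \cite{BGH} is the only proof of the bound $1-\frac2{k+\sqrt k}$ that we know of. It is carried out for $k=2$ and outlined for larger $k$. The purpose of this paper is to give a simpler one.

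\subsection{Our results}

We reprove the two main theorems of \cite{BGH}. The precise versions are Theorems~\ref{thm:exist}, \ref{thm:explicit} and~\ref{thm:decode}.

\begin{theorem}[Informal]
For every $k\ge2$ we have $p^*(k)\ge1-\frac2{k+\sqrt k}$. Moreover, for each $\eps>0$ one can efficiently construct $k$-ary codes of positive rate and growing length $N$ with $\LCS(C)<\bigl(\frac2{k+\sqrt k}+\eps\bigr)N$.
\end{theorem}

\begin{theorem}[Informal]
The same codes can be decoded from a fraction $1-\frac2{k+\sqrt k}-\eps$ of deletions in near-linear time.
\end{theorem}

Nothing is lost in the parameters. Our rate is $(\eps/k)^{O(\eps^{-2})}$, whereas the theorems of \cite{BGH} have exponent $O(\eps^{-3})$ without decoding and $O(\eps^{-9})$ with it.

\subsection{Our techniques}

Give each symbol of a word a \emph{price}, the inverse of the frequency of its letter nearby. A subsequence that seldom changes letter must pay for its symbols with span. Now take two inner codewords. One of them has a slowly changing dominant letter, of price $\sqrt k$, finely mixed with dirt, of price $k+\sqrt k$. A common subsequence pays these prices, because it changes letter no more often than the other codeword does. Its dominant symbols change letter far more rarely still, and on that scale the other codeword is uniform. So they pay a further $k$ there. Every symbol has now paid $k+\sqrt k$.

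The inner words, up to details, and the notion of span are those of \cite{BGH}, and our two payments correspond to the two estimates made within one period in \cite[Lemma~8]{BGH}. The simplification lies in three places.
\begin{itemize}
\item Both payments are instances of one general inequality (Lemma~\ref{lem:price}), and each is applied to the whole subsequence. Adding them replaces the local optimization, the partition by periods, its refinement by segments, and the separate treatment of $k>2$ in \cite[Lemmas~8, 9 and~12]{BGH}.
\item One concatenation lemma (Lemma~\ref{lem:concat}) serves at every level, in place of \cite[Lemmas~6, 7, 10, 11 and~17]{BGH}. It uses their count of pieces and their bipartite graph, but a vertex cover removes the need to modify the subsequence. The special case that ignores span appears, for codes, in \cite{GL}.
\item The inner code is never decoded, and no block boundaries are searched for. We greedily find \emph{any} outer word whose encoding contains the received word (Lemma~\ref{lem:parse}). The concatenation lemma forces it to resemble the outer word that was sent.
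\end{itemize}
The outer code is standard. Position-indexed Reed--Solomon codes, list decoding followed by pruning, and a second Reed--Solomon layer for speed all come from \cite{GW,BGH}. We use no result about deletion codes as a black box. The bound on $p^*(k)$ needs only K\H{o}nig's theorem, and the algorithms need only classical facts about polynomials over finite fields.

\section{Preliminaries}

Throughout, $k\ge2$ is fixed and
\[ \lambda=k+\sqrt k . \]
Our $k$-letter alphabet is $\Z_k$, the integers modulo $k$. We write $[K]=\{1,\dots,K\}$, and logarithms are binary. A \emph{letter} is an element of the alphabet, and a \emph{symbol} is one occurrence of a letter in a word.
\begin{itemize}
\item A \emph{subsequence} $s$ of $w$ is a set of symbols of $w$, read in order. Its \emph{span}, $\wspan_w s$, counts the symbols of $w$ from the first symbol of $s$ to the last, inclusive. The empty subsequence has span $0$.
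\item A \emph{run} is a maximal stretch of equal letters, and $\runs(w)$ is the number of runs of $w$. If $s$ is a subsequence of $w$, then $\runs(s)\le\runs(w)$.
\item A \emph{common subsequence} $s$ of $u$ and $v$ consists of a subsequence of each, the two spelling the same word. We write $\len s$ for the length of that word, and $\wspan s=\wspan_u s+\wspan_v s$. The largest possible $\len s$ is $\LCS(u,v)$.
\item A \emph{code} is a set $C\subseteq\Z_k^N$. Its \emph{rate} is $\log|C|/(N\log k)$, and $\LCS(C)$ is the maximum of $\LCS(u,v)$ over distinct $u,v\in C$.
\end{itemize}
When a subsequence is cut into consecutive parts, their spans add up to at most its span.

\smallskip\noindent{\bf Concatenation.}
We extend a map $\tau\colon\Sigma\to\Delta^m$ to words by $\tau(x)=\tau(x_1)\cdots\tau(x_n)$, and call the words $\tau(x_i)$ the \emph{blocks} of $\tau(x)$. For $\alpha,\beta\ge0$, we say that $\tau$ is \emph{$(\alpha,\beta)$-separating} if
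\[ \len s\le\alpha\wspan s+\beta m \]
for all distinct $a,a'\in\Sigma$ and every common subsequence $s$ of $\tau(a)$ and $\tau(a')$.

Let $s$ be a common subsequence of two words with $n$ blocks each. The part of $s$ that matches block $i$ of the first word to block $j$ of the second, if nonempty, is the \emph{piece} $(i,j)$. Neither $i$ nor $j$ decreases along $s$. Hence the pieces are consecutive parts of $s$, and since $i+j$ grows from each piece to the next, there are fewer than $2n$ of them.

\section{From a large alphabet to $k$ letters}

The following theorem is our form of the alphabet reduction in \cite[Theorem~3]{BGH}. It concerns arbitrary words $x$ and $y$, which will matter for decoding.

\begin{theorem}\label{thm:reduce}
Let $K$ and $1/\gamma$ be integers, both at least $2$, and let $T=k\bigl((k+4)/\gamma\bigr)^{2K}$. There is an explicit map $g\colon[K]\to\Z_k^T$ such that for all $x,y\in[K]^n$, every common subsequence $s$ of $g(x)$ and $g(y)$ satisfies
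\[ \len s\le\frac{\wspan s}{\lambda}+2\gamma nT+T\cdot\LCS(x,y). \]
\end{theorem}

\subsection{Prices}

Suppose that a word is cut into \emph{cells} of equal length $P$. The \emph{price} of a symbol is $P$ divided by the number of times its letter occurs in its cell.

\begin{lemma}\label{lem:price}
If $w$ is cut into cells of length $P$, then every subsequence $s$ of $w$ has total price at most
\[ \wspan_w s+2P\runs(s). \]
\end{lemma}
\begin{proof}
All the copies of one letter in one cell cost $P$ together. A run $\sigma$ of $s$ uses one letter and meets at most $\wspan_w\sigma/P+2$ cells, so it costs at most $\wspan_w\sigma+2P$. Sum over the runs.
\end{proof}

\subsection{The inner words}

Let $R\ge\lambda$ be an integer, let $d=\lfloor R/\lambda\rfloor$, and let $c=R-(k-1)d$. Since $(k-1)/\lambda=1-1/\sqrt k$, we have $0<c\le R/\sqrt k+k$. Therefore
\begin{equation}\label{eq:round}
\frac Rd\ge\lambda\qquad\text{and}\qquad\frac Rc\ge\frac{\sqrt k}{1+k^{3/2}/R}\ge\sqrt k-\frac{k^2}R .
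\end{equation}
Let $p(0),p(1),\dots$ be the sequence that repeats the length-$R$ pattern $0^c1^d2^d\cdots(k-1)^d$, where exponents denote repetition. Put $T=kR^{2K}$. For $i\in[K]$, the word $g_i\in\Z_k^T$ is the sum of a slow term and a fast term:
\[ g_i(t)=\bigl\lfloor t/R^{K+i}\bigr\rfloor+p\bigl(\lfloor t/R^{K-i}\rfloor\bigr)\pmod k,\qquad 0\le t<T. \]
A symbol of $g_i$ is \emph{clean} if its fast term is $0$, and \emph{dirty} otherwise. We cut $g_i$ into cells in two ways.
\begin{itemize}
\item \emph{Short cells} have length $R^{K-i+1}$, the period of the fast term. The slow term is constant on each of them. So a short cell has $k$ runs, its clean symbols have price $R/c$, and its dirty symbols have price $R/d$.
\item \emph{Long cells} have length $kR^{K+i}$. Increasing $t$ by $R^{K+i}$ adds $1$ to $g_i(t)$. So all letters are equally frequent in a long cell, and every symbol has price $k$.
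\end{itemize}

\begin{lemma}\label{lem:inner}
The map $g\colon i\mapsto g_i$ is $\bigl(\frac1\lambda,\frac{k+4}R\bigr)$-separating.
\end{lemma}
\begin{proof}
Let $s$ be a common subsequence of $g_i$ and $g_j$ with $i<j$, and let $s_0$ consist of the symbols of $s$ that are clean in $g_j$.

Since $s$ lies in $g_i$, it has at most $kT/R^{K-i+1}$ runs. Lemma~\ref{lem:price}, applied to $s$ and the short cells of $g_j$, gives
\[ \frac Rc\len s_0+\frac Rd(\len s-\len s_0)\le\wspan_{g_j}s+2kTR^{i-j}. \]
Since $s_0$ follows the slow term of $g_j$, it has at most $T/R^{K+j}$ runs. Lemma~\ref{lem:price}, applied to $s_0$ and the long cells of $g_i$, gives
\[ k\len s_0\le\wspan_{g_i}s+2kTR^{i-j}. \]
Add the two inequalities. By \eqref{eq:round} and $\len s_0\le T$, we get $\lambda\len s\le\wspan s+(k^2+4k)T/R$. Now divide by $\lambda$, which exceeds $k$.
\end{proof}

\begin{remark}
If the clean symbols had frequency $\theta$, they would pay $1/\theta+k$ in all, and the dirty ones would pay $(k-1)/(1-\theta)$. The two amounts agree at $\theta=1/\sqrt k$, which explains the pattern.
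\end{remark}

\subsection{The concatenation lemma}

\begin{lemma}\label{lem:concat}
Let $\tau\colon\Sigma\to\Delta^m$ be $(\alpha,\beta)$-separating, and let $x,y\in\Sigma^n$. Every common subsequence $s$ of $\tau(x)$ and $\tau(y)$ satisfies
\[ \len s\le\alpha\wspan s+2\beta nm+m\cdot\LCS(x,y). \]
\end{lemma}
\begin{proof}
There are fewer than $2n$ pieces, so the pieces $(i,j)$ with $x_i\ne y_j$ have total length at most $\alpha\wspan s+2\beta nm$. Regard the other pieces as the edges of a bipartite graph between the blocks of $\tau(x)$ and those of $\tau(y)$. The edges of a matching increase strictly in both $i$ and $j$, so they form a common subsequence of $x$ and $y$. By K\H{o}nig's theorem, a smallest vertex cover has the size of a largest matching. Thus some set of at most $\LCS(x,y)$ blocks meets every edge, and each block holds at most $m$ symbols of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
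Take $R=(k+4)/\gamma$ in Lemma~\ref{lem:inner}, and apply Lemma~\ref{lem:concat}.
\end{proof}

\section{Codes of positive rate}

For the rest of the paper, fix $0<\eps\le1/3$, put
\[ \gamma=1/\lceil7/\eps\rceil,\qquad K=16/\gamma^2, \]
and take $g$ and $T=(k/\eps)^{O(\eps^{-2})}$ from Theorem~\ref{thm:reduce}. Since $2/\lambda+\eps<1$, the bounds on common subsequences below also show that our encodings are injective.

\subsection{Existence}

Over $K$ letters, the usual greedy choice of codewords suffices (compare \cite{GW}).

\begin{lemma}\label{lem:greedy}
Let $b\ge1$ be an integer and $m=b/\gamma$. In time $K^{O(m)}$ one can find a map $\phi\colon\{0,1\}^b\to[K]^m$ with $\LCS(\phi(a),\phi(a'))<\gamma m$ for all $a\ne a'$.
\end{lemma}
\begin{proof}
The number of words in $[K]^m$ that share a subsequence of length $b=\gamma m$ with a given word is at most
\[ \binom mb^2K^{m-b}\le\Bigl(\frac{e^2}{\gamma^2K}\Bigr)^bK^m<2^{-b}K^m. \]
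So we can pick $2^b$ words one at a time, each sharing no such subsequence with an earlier one.
\end{proof}

\begin{theorem}[Existence]\label{thm:exist}
For every $b\ge1$, the map $\tau=g\circ\phi\colon\{0,1\}^b\to\Z_k^M$, where $M=bT/\gamma$, is $(1/\lambda,3\gamma)$-separating. Its image is a code $C$ of rate $\gamma/(T\log k)$ with $\LCS(C)<(2/\lambda+\eps)M$. Consequently $p^*(k)\ge1-\frac2{k+\sqrt k}$.
\end{theorem}
\begin{proof}
The first claim is Theorem~\ref{thm:reduce} for $x=\phi(a)$ and $y=\phi(a')$. The second follows because every span is at most $2M$. The rate does not depend on $b$, and $\eps$ can be arbitrarily small, which gives the third.
\end{proof}

\subsection{An explicit construction}

To make the search in Lemma~\ref{lem:greedy} cheap, we use it only for $b=O(\log\log N)$, underneath two layers of Reed--Solomon codes. Constants in running times may depend on $k$ and $\eps$, and $\tilde O(N)$ stands for $O(N(\log N)^{O(1)})$.

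The \emph{graph} $\Gamma_f$ of a polynomial $f$ over a finite field $\F$ is the word over the alphabet $\F^2$ that lists the points $(t,f(t))$, with $t$ running through $\F$ in a fixed order. Its letters are distinct. The graphs of two different polynomials of degree less than $D$ share fewer than $D$ letters, so their $\LCS$ is less than $D$.

Put $\rho=(\gamma/9)^4$. Let $q$ be a large power of $2$, and let $r$ be the least power of $2$ with $\rho r\log r\ge2\log q$. By minimality, $\rho r\log r\le8\log q$. Reading the $2\log q$ bits of a point $a\in\F_q^2$ as coefficients, we assign to it its own polynomial $h_a$ over $\F_r$ of degree less than $\rho r$. Let $\psi(a)$ be the graph of $h_a$. With $\Sigma=\F_r^2$ and $n=qr$, the outer code is
\[ C_{\rm out}=\{\psi(\Gamma_f): f\in\F_q[X],\ \deg f<\rho q\}\subseteq\Sigma^n . \]
Identify $\Sigma$ with $\{0,1\}^b$ for $b=2\log r$, and take $\tau$ and $M$ from Theorem~\ref{thm:exist}. Our code is $C=\tau(C_{\rm out})$, of length $N=nM$.

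\begin{theorem}[Explicit codes]\label{thm:explicit}
The code $C$ has rate at least $(\eps/k)^{O(\eps^{-2})}$. It can be constructed deterministically in time $(\log N)^{O_\eps(1)}$ and encoded in time $\tilde O(N)$. Every common subsequence $s$ of two distinct codewords has $\len s<\wspan s/\lambda+\eps N$. In particular, $\LCS(C)<\bigl(\frac2{k+\sqrt k}+\eps\bigr)N$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:concat}, for all $x,y\in\Sigma^n$ and every common subsequence $s$ of $\tau(x)$ and $\tau(y)$,
\begin{equation}\label{eq:main}
\len s\le\frac{\wspan s}\lambda+6\gamma N+M\cdot\LCS(x,y).
\end{equation}
The map $\psi$ is $(0,\rho)$-separating, so the same lemma gives $\LCS(x,y)\le3\rho n<\gamma n$ for distinct $x,y\in C_{\rm out}$. As $7\gamma\le\eps$, the claims about common subsequences follow.

We have $\log|C|\ge\rho q\log q$ and $N=2qr(\log r)T/\gamma\le16Tq(\log q)/(\rho\gamma)$. So the rate is at least $\rho^2\gamma/(16T\log k)$.

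To construct $C$ we need the table of $\tau$, which takes time $r^{O_\eps(1)}$ with $r=O(\log N)$, and representations of the two fields, which take time $(\log q)^{O(1)}$ \cite{Shoup}. To encode, we evaluate $f$ on all of $\F_q$ in time $\tilde O(q)$ \cite[Chapter~10]{GG}, and then spend time $r^{O(1)}$ on each point of $\Gamma_f$.
\end{proof}

\section{Decoding in near-linear time}

\subsection{Greedy parsing}

\begin{lemma}\label{lem:parse}
Given a word $s$ obtained by deletions from $\tau(x)$, for an unknown $x\in\Sigma^n$, one can find in $O(|\Sigma|N)$ steps some $y\in\Sigma^n$ such that $\tau(y)$ contains $s$ as a subsequence.
\end{lemma}
\begin{proof}
Read $s$ from left to right in $n$ rounds. In round $i$, choose the letter $y_i$ for which $\tau(y_i)$ contains, as a subsequence, the longest prefix of the unread part of $s$, and read that prefix. This takes one scan of $\tau(a)$ for each $a\in\Sigma$.

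By induction, after round $i$ we have read all symbols that came from the first $i$ blocks of $\tau(x)$. Indeed, when the round starts, the unread symbols from block $i$ form a prefix of the unread part, and the choice $y_i=x_i$ would read them all. So nothing is left after round $n$.
\end{proof}

\subsection{List decoding the outer code}

We use Sudan's algorithm, in the fast implementation of Alekhnovich.

\begin{lemma}[\cite{Sudan,Alekhnovich}]\label{lem:sudan}
Fix $0<\rho<1$ and $L\ge1$. Let $Q$ be a power of $2$, and let $S\subseteq\F_Q^2$ have at most $LQ$ points. At most $\sqrt{L/\rho}$ polynomials of degree less than $\rho Q$ pass through $3\sqrt{\rho L}\,Q$ or more points of $S$, and they can be listed deterministically in time $\tilde O(Q)$.
\end{lemma}

\begin{remark}
Sudan's interpolation, with degree at most $\sqrt{\rho L}\,Q$ in $X$ and $\sqrt{L/\rho}$ in $Y$, works with $2$ in place of $3$. The running time in \cite{Alekhnovich} requires a bounded number of points on each vertical line, and the slack lets us first discard the lines with more than $\sqrt{L/\rho}$ points, of which there are at most $\sqrt{\rho L}\,Q$. In characteristic $2$ the root finding needs no randomness \cite{Berlekamp}.
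\end{remark}

\begin{lemma}\label{lem:list}
Given $y\in\Sigma^n$, one can compute in time $\tilde O(n)$ a list of at most $\rho^{-3/4}$ words of $C_{\rm out}$ that includes every $x\in C_{\rm out}$ with $\LCS(x,y)\ge\gamma n$.
\end{lemma}
\begin{proof}
Cut $y$ into $q$ blocks of length $r$. Apply Lemma~\ref{lem:sudan} over $\F_r$, with $L=1$, to the set of letters of each block. Let $S$ be the set of $a\in\F_q^2$ such that $h_a$ is listed at least once, so that $|S|\le\rho^{-1/2}q$. Apply the lemma over $\F_q$, with $L=\rho^{-1/2}$, to $S$, and output $\psi(\Gamma_f)$ for each $f$ that is listed. The time and the list size are as claimed.

Suppose that $x=\psi(\Gamma_f)$ and $y$ have a common subsequence of length at least $\gamma n$, and that $A$ points of $\Gamma_f$ lie in $S$. The blocks $\psi(a)$ of $x$ with $a\in S$ hold at most $Ar$ symbols of the subsequence. Any other block of $x$ shares fewer than $3\sqrt\rho\,r$ letters with each block of $y$, which bounds the length of each of its pieces. There are fewer than $2q$ pieces in all, so $\gamma qr\le Ar+6\sqrt\rho\,qr$. As $\gamma=9\rho^{1/4}$, we get $A\ge3\rho^{1/4}q$, and $f$ is listed.
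\end{proof}

\subsection{The decoder}

\begin{theorem}[Efficient decoding]\label{thm:decode}
The code $C$ of Theorem~\ref{thm:explicit} can be decoded deterministically from a fraction $1-\frac2{k+\sqrt k}-\eps$ of worst-case deletions in time $\tilde O(N)$.
\end{theorem}
\begin{proof}
We receive a subsequence $s$ of $\tau(x)$, where $x\in C_{\rm out}$ and $\len s\ge(2/\lambda+\eps)N$.
\begin{enumerate}
\itemsep=0ex
\item Parse $s$ into a word $y\in\Sigma^n$ by Lemma~\ref{lem:parse}.
\item Compute the list for $y$ by Lemma~\ref{lem:list}.
\item Output the word on the list whose image under $\tau$ contains $s$ as a subsequence.
\end{enumerate}

\noindent{\sc Correctness.} The word $s$ is a common subsequence of $\tau(x)$ and $\tau(y)$, of span at most $2N$. By \eqref{eq:main}, $\LCS(x,y)\ge(\eps-6\gamma)n\ge\gamma n$. So $x$ is on the list, and by Theorem~\ref{thm:explicit} no other word passes the last test.

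\smallskip\noindent{\sc Runtime.} The first step takes time $\tilde O(N)$ because $|\Sigma|=r^2=O(\log^2N)$. The second takes time $\tilde O(n)$, and the third scans a bounded number of codewords.
\end{proof}

\begin{remark}
If polynomial time is enough, then $\psi$ and Lemma~\ref{lem:list} can be dropped. Take $\Sigma=\F_q^2$ and encode $f$ as $\tau(\Gamma_f)$. The parse $y$ is then a sequence of $q$ points, by \eqref{eq:main} the graph of $f$ passes through at least $\gamma q$ of them, and one call to Sudan's algorithm lists $f$.
\end{remark}

\section{Concluding remarks}

By \cite{Hamai}, no choice of binary inner words can make every symbol pay more than $2+\sqrt2$. For $k\ge3$ we do not know whether $k+\sqrt k$ is the limit. Everything after Lemma~\ref{lem:inner} is independent of the value of $\lambda$. So arbitrarily large families of inner words with a better constant would at once give better explicit codes, with the same decoder.

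Our rate is exponentially small in a power of $1/\eps$ for a single reason: each of the $K$ inner words needs two scales of its own. It would be interesting to know whether a rate polynomial in $\eps$ is possible.

\end{document}
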